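\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dz}[1]{\|#1\|_{\T}}

\begin{document}

\title[Quasinilpotent Bishop-type operators]{Commutants and hyperinvariant subspaces of some quasinilpotent Bishop-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\scriptsize
We prove that $f(x)\mapsto e^{-1/x}f(\{x+\alpha\})$ has nontrivial hyperinvariant subspaces in $L^p[0,1)$ for every irrational $\alpha$ and $1<p<\infty$. The same is true of every Bishop-type operator whose weight has a ``steep'' one-sided zero. When the logarithm of the weight is not integrable, these operators are quasinilpotent, so that neither Beurling algebras nor Brown measures supply invariant subspaces. We also determine the commutant: it is the weakly closed algebra that the operator generates.}
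\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be irrational, let $1<p<\infty$, and let $w$ be a bounded measurable function on $[0,1)$. The {\it Bishop-type operator} with weight $w$ is the weighted composition operator $T=T_{w,\alpha}$ on $L^p=L^p[0,1)$ given by
$$
(Tf)(x)=w(x)f(\{x+\alpha\}),
$$
where $\{\cdot\}$ denotes fractional part. Let $\{T\}'$ be the algebra of bounded operators commuting with $T$. A closed subspace is {\it hyperinvariant} for $T$ when it is invariant under every member of $\{T\}'$.

We call $w$ {\it steep} provided $-\log|w|=h+u$ on $(0,1)$, where
\begin{itemize}
\item[(a)] for some $\gamma\in(0,1]$, the function $x^\gamma h(x)$ is nonincreasing on $(0,1)$ and has a positive limit at $1$; and
\item[(b)] $u$ is real valued and of bounded variation.
\end{itemize}
For instance, $\exp(-x^{-a})$ is steep for every $a>0$, and so is $\exp(-e^{1/x})$. There is no limit on how rapidly a steep weight may vanish at $0$, and its argument may be any measurable function.

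Bishop proposed the operators with $w(x)=x$ in the 1950s as possible counterexamples to the invariant subspace problem. Davie \cite{Dav} found hyperinvariant subspaces for them when $\alpha$ is not a Liouville number, and MacDonald \cite{Mac} extended this result to a large class of weights. Flattot \cite{Fla}, and then Chamizo, Gallardo-Guti\'errez, Monsalve-L\'opez, and Ubis \cite{CGMU}, reached some Liouville numbers. Very recently, all restrictions on $\alpha$ were removed for the weight $w(x)=x$ by Gallardo-Guti\'errez and Monsalve L\'opez \cite{GM} on $L^2$ and, independently, by Tcaciuc \cite{Tca} on $L^p$, $1\le p<\infty$.

The weights in these theorems have integrable logarithms. The situation changes when
\begin{equation}\label{NI}
\int_0^1\log|w(x)|\,dx=-\infty.
\end{equation}
A steep weight satisfying (\ref{NI}) yields a quasinilpotent operator that is injective and has dense range. Atzmon's theorem \cite{Atz}, the standard route to Davie's result and its extensions, requires two-sided orbits of subexponential growth, and no multiple of a quasinilpotent operator has such an orbit. The theorem of Haagerup and Schultz \cite{HS} gives nothing either, because the associated element of the hyperfinite II$_1$ factor has the point mass at $0$ as its Brown measure. Moreover, this is the range in which counterexamples have now appeared. For each irrational $\alpha$, the preprint \cite{OA1} constructs a continuous weight on the circle, having one zero and satisfying (\ref{NI}), for which that element has no nontrivial invariant projection in the factor. The companion preprint \cite{OA2} constructs a nonzero quasinilpotent Hilbert-space operator having no nontrivial hyperinvariant subspace; see also \cite{MT}. These developments lead to the two questions that we address.
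\begin{itemize}
\item[Q1] Can a weight that vanishes to infinite order in a regular way, such as $e^{-1/x}$, serve the purpose Bishop had in mind? Or must $T_{w,\alpha}$ have nontrivial invariant, or even hyperinvariant, subspaces?
\item[Q2] Which operators commute with $T_{w,\alpha}$ for such a weight?
\end{itemize}
We know of no earlier result producing an invariant subspace for the weight $e^{-1/x}$, for any irrational $\alpha$.

We answer both questions for all steep weights, all irrational $\alpha$, and all $p\in(1,\infty)$. Theorem~\ref{COMM} shows that each member of $\{T\}'$ is the Ces\`aro sum of a power series in $T$, so that every invariant subspace is hyperinvariant. Theorem~\ref{MAIN} shows that nontrivial invariant subspaces exist in abundance: when $p=2$, the lattice of hyperinvariant subspaces contains a copy of the lattice of all closed subspaces of $\ell^2$. Our arguments use the fact that the zero of $w$ is one-sided, and we leave two-sided zeros open.

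Part of our argument resembles one in Bourdon's study of composition operators on $H^2$ \cite[Propositions 3.1 and 3.4]{Bou}. Bourdon iterates an eigenvalue equation for the adjoint and tests it against functions that vanish at the point where the iterates of the symbol accumulate. Such functions span a dense set, yet their orbits are too small to be compatible with the equation. We iterate the equation $AT=TA$ instead (Proposition~\ref{ITER}). Our test functions vanish near the points at which the norms $\|T^n\|$ are attained, and their correlations turn out to be summably smaller than those norms (Corollary~\ref{SUM}).

Several ingredients are borrowed. The sets carrying our test functions are variants of Davie's \cite{Dav,CGMU}. Stretching of Birkhoff sums near a singularity is familiar from Kochergin's work on mixing flows \cite{Koc}. The use of Fej\'er means follows the treatment of weighted shifts by Shields and Wallen \cite{SW}. The successive corrections of Section~\ref{HIS} are an instance of Scott Brown's method \cite{Bro}, in the form developed for systems of equations in \cite{BFP}.

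Section~\ref{PRE} fixes notation and collects the facts we need about continued fractions and steep weights. Section~\ref{GEN} contains three general estimates. We use them to identify the commutant in Section~\ref{COM} and to construct hyperinvariant subspaces in Section~\ref{HIS}. Section~\ref{OQ} lists some open questions.

\section{Preliminaries}\label{PRE}

\subsection{Iterates of $T$}
We identify $[0,1)$ with $\T=\mathbb R/\Z$, write $\dz{x}$ for the distance from $x$ to $0$ in $\T$, and write $|E|$ for the measure of $E$. Let $p'$ be the exponent conjugate to $p$, and set $\langle f,g\rangle=\int fg$ for $f\in L^p$ and $g\in L^{p'}$. Put $e(x)=e^{2\pi ix}$ and $e_m(x)=e(mx)$. We use the same symbol for a function and for multiplication by that function.

Let $(Uf)(x)=f(x+\alpha)$, so that $T=wU$, and assume that $w\ne0$ a.e. Set $W_0=1$ and, for $n>0$,
$$
W_n(x)=\prod_{l=0}^{n-1}w(x+l\alpha),\qquad W_{-n}(x)=\frac1{W_n(x-n\alpha)}.
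$$
Then $T^n=W_nU^n$ and $\|T^n\|=\|W_n\|_\infty$ for $n\ge0$. Let $S_n=\log|W_n|$. For all integers $n$ and $r$ we have $W_{n+r}(x)=W_n(x)W_r(x+n\alpha)$, and therefore
\begin{equation}\label{SWAP}
S_n(x+r\alpha)-S_n(x)=S_r(x+n\alpha)-S_r(x).
\end{equation}

\subsection{Continued Fractions}
A {\it denominator} will mean the denominator $q\ge5$ of a convergent of $\alpha$. The following facts are standard; see \cite{Khi}.
\begin{itemize}
\item[(C1)] If $q<q'$ are consecutive denominators, then $1/(2q')<\dz{q\alpha}<1/q'$, and $\dz{m\alpha}\ge\dz{q\alpha}$ for $0<|m|<q'$. For every denominator $q$, the points $x+l\alpha$, $0\le l<q$, are more than $1/(2q)$ apart.
\item[(C2)] If $q$ is a denominator and $x\in\T$, then $\T$ can be partitioned into $q$ half-open arcs of length $1/q$, each containing exactly one of the points $x+l\alpha$, $0\le l<q$. In particular, every closed arc of length $2/q$ contains one of these points.
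\end{itemize}

\subsection{Steep Weights}\label{SW}
Suppose that $w$ is steep, with $h$, $u$, and $\gamma$ as in the Introduction. Let $V$ be the total variation of $u$ around $\T$, and let $c_0=\gamma\lim_{x\to1^-}x^\gamma h(x)$. For $0<a<b<1$ we have $h(a)\ge(b/a)^\gamma h(b)$ and $(b/a)^\gamma-1\ge\gamma(b-a)/b$. Hence
\begin{equation}\label{SLOPE}
h(a)-h(b)\ge c_0(b-a)\,t^{-1-\gamma}\qquad\text{whenever } b\le t.
\end{equation}
Write $S_n=H_n+R_n$, where $H_n$ is the contribution of $-h$ and $R_n$ that of $-u$. Let $I$ be a closed arc, and consider the $|n|$ translates $I+l\alpha$ that enter into the definition of $S_n$ on $I$.
\begin{itemize}
\item[(S1)] If none of the translates contains $0$, then $H_n$ is bounded on $I$. It is nondecreasing there if $n>0$ and nonincreasing if $n<0$.
\item[(S2)] If no point lies in more than $k$ of the translates, then the oscillation of $R_n$ on $I$ is at most $kV$.
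\item[(S3)] If $q$ is a denominator, then the oscillation of $R_q$ on $\T$ is at most $2V$.
\end{itemize}
The first two statements are immediate. The third is the Denjoy--Koksma inequality, a consequence of (C2).

For every $L>0$, the function $\min(h,L)+u$ is Riemann integrable, so its averages along orbits converge uniformly to its integral. Thus the spectral radius of $T$ is at most $\exp(-\int(\min(h,L)+u))$. Letting $L\to\infty$, we see that $T$ is quasinilpotent when (\ref{NI}) holds.

\begin{example}\label{EX}
Suppose that $k=-\log|w|$ has bounded variation on $[x_0,1)$ for each $x_0>0$, that $k$ is positive and differentiable near $0$, and that
$$
\liminf_{x\to0^+}\frac{-xk'(x)}{k(x)}>0.
$$
Then $w$ is steep. Indeed, for small $\gamma$ and $x_0$ we may take $h=k$ on $(0,x_0]$ and $h(x)=k(x_0)(x_0/x)^\gamma$ on $(x_0,1)$.

The hypotheses near $0$ are automatic if $w$ is bounded, satisfies (\ref{NI}), and $k$ agrees near $0$ with one of Hardy's logarithmico-exponential functions. In that case $k\to\infty$ at $0$ and $-xk'/k$ has a limit, possibly infinite. The limit is at least $1$, since otherwise $k$ would be integrable.
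\end{example}

\section{Some General Estimates}\label{GEN}

Our first result holds for every bounded weight that is nonzero a.e.

\begin{prop}\label{ITER}
Let $A\in\{T\}'$ and $n\in\Z$. There is an operator $A_n$ with $\|A_n\|=\|A\|$ such that
$$
Af=e^{S_n}A_n(e^{-S_n}f)
$$
whenever $f$ and $e^{-S_n}f$ belong to $L^p$. In particular, if $S_n(y)-S_n(x)\ge G$ for a.e.\ $x\in F$ and a.e.\ $y\in E$, then $\|\one_FA\one_E\|\le e^{-G}\|A\|$.
\end{prop}
\begin{proof}
We claim that
\begin{equation}\label{CONJ}
A(W_n\phi)=W_nU^nAU^{-n}\phi
\end{equation}
whenever $\phi$ and $W_n\phi$ belong to $L^p$. For $n\ge0$, this is the equation $AT^n=T^nA$ applied to $U^{-n}\phi$. For $n=-k<0$, we have $T^k(W_{-k}\phi)=U^k\phi$, so that $W_kU^kA(W_{-k}\phi)=AU^k\phi$. Dividing by $W_k$ and applying $U^{-k}$ gives (\ref{CONJ}). Now let $\omega=W_n/|W_n|$ and take $A_n=\omega U^nAU^{-n}\bar\omega$.

For the last assertion, choose $b$ so that $S_n\le b$ a.e.\ on $F$ and $S_n\ge b+G$ a.e.\ on $E$, and apply the formula to functions supported in $E$.
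\end{proof}

We will apply the preceding proposition with one positive and one negative value of $n$. The next result combines the two bounds so obtained.

\begin{prop}\label{MONO}
Let $I$ be an interval and $X$ an operator on $L^p(I)$. Suppose that $\Phi$ and $\Psi$ are bounded real functions on $I$, with $\Phi$ nondecreasing and $\Psi$ nonincreasing. Then
$$
\|X\|\le20\max\left(\|e^{-\Phi}Xe^{\Phi}\|,\ \|e^{-\Psi}Xe^{\Psi}\|\right).
$$
\end{prop}
\begin{proof}
Replacing $\Phi$ and $\Psi$ by their integer parts increases the maximum by a factor of at most $e$. So assume that they are integer valued, and let $\eta$ be the maximum. It suffices to show that $\|X\|\le6\eta$. For integers $a$ and $b$, put
$$
X_a=\sum_k\one_{\{\Phi=k\}}X\one_{\{\Phi=k+a\}},\qquad
X^b=\sum_k\one_{\{\Psi=k\}}X\one_{\{\Psi=k+b\}}.
$$
The norm of each sum is the largest of the norms of its terms. Hence $\|X_a\|\le e^{-a}\eta$ and $\|X^b\|\le e^{-b}\eta$. For the same reason, the maps $\mathcal E:Y\mapsto Y_0$ and $\mathcal E':Y\mapsto Y^0$ are contractions.

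View $X$ as a finite block matrix indexed by the nonempty level sets of $(\Phi,\Psi)$. For a given block, let $(a,b)$ be the value of $(\Phi,\Psi)$ on its column minus the value on its row. By monotonicity, $ab\le0$. Thus exactly one of the following holds: $a=0$; $b=0$ and $a\ne0$; $a>0$ and $b\ne0$; $b>0$ and $a\ne0$. Consequently
$$
X=X_0+(X^0-\mathcal EX^0)+\sum_{a>0}(X_a-\mathcal E'X_a)+\sum_{b>0}(X^b-\mathcal EX^b),
$$
and $\|X\|\le\left(3+4/(e-1)\right)\eta\le6\eta$.
\end{proof}

{\em From now on, $w$ is steep.} Let $\sigma=\gamma/2$ and, for $c>0$, let
$$
K_c=\left\{x\in\T:\dz{x+l\alpha}\ge c(1+|l|)^{-1-\sigma}\ \text{for all}\ l\in\Z\right\}.
$$
The sets $K_c$ increase as $c$ decreases, and $|\T\setminus K_c|=O(c)$. Each translate $K_c+n\alpha$ lies in some $K_{c'}$. Our space $\D$ of test functions consists of the bounded measurable functions that vanish outside some $K_c$. It is dense in both $L^p$ and $L^{p'}$.

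The next proposition shows that a long orbit segment with ends near $K_c$ gains a great deal of weight when it is moved slightly to the right.

\begin{prop}\label{GAIN}
For each $c>0$ there are $\kappa>0$ and $r_0\ge1$ with the following property. Let $r\ge r_0$, let $z\in\T$, and suppose that
$$
d:=\min_{0\le l<r}\dz{z+l\alpha}>0.
$$
If both $z$ and $z+r\alpha$ lie within distance $d$ of $K_c$, then
$$
S_r(z+b)-S_r(z+a)\ge\kappa r^\sigma
$$
whenever $-d/2\le a<b\le d/2$ and $b-a\ge d/8$.
\end{prop}
\begin{proof}
Let $q\le r<q'$, where $q$ and $q'$ are consecutive denominators, and note that $q\to\infty$ as $r\to\infty$. Let $l$ be an index at which the minimum $d$ is attained. The hypothesis on the two ends gives
\begin{equation}\label{ENDS}
2d\ge c(1+l)^{-1-\sigma}\quad\text{and}\quad 2d\ge c(1+r-l)^{-1-\sigma}.
\end{equation}
Let $Z=\{z+k\alpha:0\le k<r\}$. None of the arcs $t+[a,b]$, $t\in Z$, contains $0$. Hence each $t\in Z$ makes a nonnegative contribution $h(t+a)-h(t+b)$ to $\Delta:=H_r(z+b)-H_r(z+a)$. By (\ref{SLOPE}), a point of $Z$ lying in $(0,\tau]$ contributes at least
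\begin{equation}\label{ONE}
c_0(d/8)(2\tau)^{-1-\gamma}.
\end{equation}
Below, $c_1$ and $c_2$ are positive constants depending only on $c$ and $w$.

Case 1: $l<q$ or $r-l\le q$. Here (\ref{ENDS}) gives $2d\ge c(2q)^{-1-\sigma}$. Let $k=\lfloor r/q\rfloor$. By (C2), at least $k$ points of $Z$ lie in $(0,2/q]$, so $\Delta\ge c_1kq^\sigma$ by (\ref{ONE}). Also by (C2), $b-a\le d\le1/q$. Split $Z$ into at most $k+1$ runs of at most $q$ consecutive points. By (C1), no point lies in more than $2(k+1)\le4k$ of the arcs $t+[a,b]$. Thus, by (S2), for large $r$,
$$
S_r(z+b)-S_r(z+a)\ge k(c_1q^\sigma-4V)\ge\tfrac12c_1kq^\sigma\ge\tfrac12c_1(r/2)^\sigma.
$$

Case 2: $q\le l<r-q$. Let $\epsilon=\dz{q\alpha}$. Both of the points $z+l\alpha\pm\epsilon$ belong to $Z$. Since neither is closer to $0$ than $z+l\alpha$, we have $\epsilon\ge2d$, and one of these three points lies in $(0,\epsilon]$. Now $\epsilon<1/q'$, while $2d\ge c(q')^{-1-\sigma}$ by (\ref{ENDS}). Hence (\ref{ONE}) gives $\Delta\ge c_2(q')^\sigma\ge c_2r^\sigma$. By (C1), the points of $Z$ are at least $\epsilon$ apart, so the arcs $t+[a,b]$ are disjoint. Therefore $S_r(z+b)-S_r(z+a)\ge c_2r^\sigma-V$, which suffices for large $r$.
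\end{proof}

\begin{cor}\label{SUM}
If $f,g\in\D$, then
$$
\sum_{n=0}^\infty\frac1{\|T^n\|}\int_\T|W_n(x)f(x+n\alpha)g(x)|\,dx<\infty.
$$
\end{cor}
\begin{proof}
Let $f$ and $g$ vanish outside $K_c$, and let $n\ge r_0$. If $x$ and $x+n\alpha$ belong to $K_c$, apply Proposition~\ref{GAIN} with $z=x$ and $a=0$. We find that $S_n\ge S_n(x)+\kappa n^\sigma$ on the arc $x+[d/4,d/2]$. Thus $|W_n(x)|\le e^{-\kappa n^\sigma}\|T^n\|$, and the corollary follows.
\end{proof}

\section{The Commutant}\label{COM}

Let $A\in\{T\}'$. Our goal is to show that $e_{-m}Ae_m$ depends continuously on $m\alpha$. We do so by examining $A$ on the set of points whose orbits come unusually close to the zero of $w$. For a denominator $q$ and $\theta>0$, let
$$
P(q,\theta)=\bigcup_{0\le j<q}\left([0,\theta/q]-j\alpha\right).
$$
Fix $\theta_0\in(0,1/4)$ so small that $(2^\gamma-1)(4\theta_0)^{-\gamma}\ge4$.

\begin{lemma}\label{GAP}
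If $A\in\{T\}'$ and $0<\theta\le\theta_0$, then
$$
\|\one_{P(q,\theta)}A\one_{\T\setminus P(q,2\theta)}\|\le e^{2V-h(1/(2q))}\|A\|.
$$
\end{lemma}
\begin{proof}
Let $x\in P(q,\theta)$ and $y\notin P(q,2\theta)$, with neither point in $\Z\alpha$. List the points $x+l\alpha$, $0\le l<q$, as $s_1<\dots<s_q$ in $(0,1)$, and list those of $y$ as $s'_1<\dots<s'_q$. Then $s_1\le\theta/q$ and $s_1'>2\theta/q$. By (C2), both $s_i$ and $s_i'$ lie between $(i-2)/q$ and $(i+1)/q$, so that $s'_{i+3}\ge s_i$. By (C1), $s'_i\ge1/(2q)$ for $i\ge2$. Since $h$ is positive and nonincreasing,
$$
H_q(y)-H_q(x)=\sum_i h(s_i)-\sum_i h(s_i')\ge h(\theta/q)-h(2\theta/q)-3h(1/(2q)).
$$
Condition (a) and the choice of $\theta_0$ give
$$
h(\theta/q)-h(2\theta/q)\ge(2^\gamma-1)h(2\theta/q)\ge(2^\gamma-1)(4\theta)^{-\gamma}h(1/(2q))\ge4h(1/(2q)).
$$
Hence $S_q(y)-S_q(x)\ge h(1/(2q))-2V$ by (S3). Now apply Proposition~\ref{ITER}.
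\end{proof}

Next we select the scales at which we will work. Given $\delta\in(0,1/8]$, $\theta>0$, and a denominator $q$, put
$$
\J=\{j\in\Z:\delta q\le j\le(1-\delta)q\},\qquad B=[\delta\theta/q,\ 2\theta/q].
$$

\begin{lemma}\label{SCALE}
For each $\delta\in(0,1/8]$ there is a $\theta\in(0,\theta_0]$ such that, for infinitely many denominators $q$, some denominator $Q\ge q$ satisfies
\begin{itemize}
\item[(i)] $\dz{j\alpha}\ge40/Q$ for every $j\in\J$;
\item[(ii)] $2\theta/q\le1/(2Q)$; and
\item[(iii)] $k\alpha\notin B$ for $|k|\le2Q$.
\end{itemize}
\end{lemma}
\begin{proof}
We first find a constant $M$ and infinitely many pairs $q\le Q\le Mq$ satisfying (i). If the ratios of consecutive denominators are bounded, let $Q$ be the first denominator that is at least $80q$, and use (C1). Otherwise, choose consecutive denominators $\tilde q<q$ with $q/\tilde q\ge80/\delta$, and let $Q=q$. For $j\in\J$, the number $j\dz{\tilde q\alpha}$ lies in $(\delta/2,1-\delta)$ by (C1). Hence
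$$
\dz{j\alpha}\ge\dz{j\tilde q\alpha}/\tilde q\ge\delta/(2\tilde q)\ge40/Q.
$$

Let $\theta_1=\min(\theta_0,1/(4M))$, so that (ii) holds for all $\theta\le\theta_1$. By (C1), at most five of the points $k\alpha$, $|k|\le2Q$, lie in $(0,1/(2Q)]$. The six values $\theta=\theta_1(\delta/4)^\nu$, $0\le\nu\le5$, give disjoint intervals $B$, so one of them satisfies (iii). Some value of $\nu$ works for infinitely many pairs.
\end{proof}

\begin{lemma}\label{BLOCK}
Let $c$, $\kappa$, $r_0$ be as in Proposition~\ref{GAIN}, and let $\delta$, $\theta$, $q$, $Q$ be as in Lemma~\ref{SCALE}. Suppose that $j,j'\in\J$, that $r=j-j'$ satisfies $|r|\ge r_0$, and that both $B-j\alpha$ and $B-j'\alpha$ meet $K_c$. Then, for $A\in\{T\}'$,
$$
\|\one_{B-j\alpha}A\one_{B-j'\alpha}\|\le20\,e^{V-\kappa|r|^\sigma}\|A\|.
$$
\end{lemma}
\begin{proof}
Let $I=B-j\alpha$, so that $B-j'\alpha=I+r\alpha$. Let $z=-\max(j,j')\alpha$ and $d=\min_{0\le l<|r|}\dz{z+l\alpha}$. By (i) and (ii), $d\ge40/Q$ and $B\subseteq(0,d/80]$. The points $z$ and $z+|r|\alpha$ are $-j\alpha$ and $-j'\alpha$ in some order, so both lie within distance $d$ of $K_c$. Thus Proposition~\ref{GAIN} applies to $z$ and $|r|$.

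By (C2), there is an $n$ with $1\le n\le Q$ and $n\alpha\in[d/4,d/4+2/Q]$ in $\T$. Since $\dz{Q\alpha}<1/Q\le d/40$, we have $n<Q$, and both $n\alpha$ and $(n-Q)\alpha$ lie in $[d/8,3d/8]$. Put
$$
(n_+,n_-)=(n,\,n-Q)\ \text{ if } r>0,\qquad (n_+,n_-)=(Q-n,\,-n)\ \text{ if } r<0.
$$
Then $-Q<n_-<0<n_+<Q$. We claim that for $k\in\{n_+,n_-\}$,
\begin{equation}\label{BOTH}
S_k(x+r\alpha)-S_k(x)\ge\kappa|r|^\sigma\qquad(x\in I).
\end{equation}
Write $x=s-j\alpha$ with $s\in B$. If $r>0$, then $x=z+s$ and $k\alpha=\zeta$ in $\T$ for some $\zeta\in[d/8,3d/8]$. By (\ref{SWAP}), the left side of (\ref{BOTH}) equals $S_r(z+s+\zeta)-S_r(z+s)$. If $r<0$, then $x+r\alpha=z+s$ and $k\alpha=-\zeta$ for such a $\zeta$. In this case (\ref{SWAP}) shows that the left side equals $S_{|r|}(z+s)-S_{|r|}(z+s-\zeta)$. Either way, (\ref{BOTH}) follows from Proposition~\ref{GAIN}.

Define $X$ on $L^p(I)$ by $X\phi=\one_IAU^{-r}\phi$. Its norm is the one we wish to estimate. Let $k\in\{n_+,n_-\}$. By (iii) and (S1), $S_k$ is bounded on $I$ and on $I+r\alpha$. Proposition~\ref{ITER} gives
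$$
e^{-S_k}Xe^{S_k}\phi=\one_IA_kU^{-r}\left(e^{S_k-S_k(\cdot+r\alpha)}\phi\right),
$$
so $\|e^{-S_k}Xe^{S_k}\|\le e^{-\kappa|r|^\sigma}\|A\|$ by (\ref{BOTH}). By (ii) and (C1), any $Q$ consecutive translates $I+l\alpha$ are disjoint. Hence $R_k$ has oscillation at most $V$ on $I$, and
$$
\|e^{-H_k}Xe^{H_k}\|\le e^{V-\kappa|r|^\sigma}\|A\|.
$$
By (iii) and (S1), $H_{n_+}$ is nondecreasing on $I$ and $H_{n_-}$ is nonincreasing. Proposition~\ref{MONO} completes the proof.
\end{proof}

\begin{prop}\label{CONT}
For each $c>0$ there is a summable sequence $(b_r)_{r\in\Z}$ with the following property. If $A\in\{T\}'$, if $f$ and $g$ are bounded and vanish outside $K_c$, and if $m\in\Z$, then
$$
|\langle e_{-m}Ae_mf,g\rangle-\langle Af,g\rangle|\le\|A\|\,\|f\|_\infty\|g\|_\infty\sum_{r\in\Z}b_r|e(rm\alpha)-1|.
$$
\end{prop}
\begin{proof}
We may assume that $\|A\|$, $\|f\|_\infty$, and $\|g\|_\infty$ are at most $1$. Set $b_r=4$ for $|r|<r_0$ and $b_r=80e^{V-\kappa|r|^\sigma}$ otherwise. Fix $m$ and $\delta\in(0,1/8]$, take $\theta$ from Lemma~\ref{SCALE}, and let $q\to\infty$ through the denominators that the lemma provides. Put $B_0=[\delta\theta/q,\theta/q]$ and
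$$
P=\bigcup_{j\in\J}(B_0-j\alpha),\qquad P'=\bigcup_{j\in\J}(B-j\alpha).
$$
Both unions are disjoint, by (C1). Since the multiples of $\alpha$ are equidistributed, $\one_P$ converges weak-star in $L^\infty$ to the constant
$$
\lambda=(1-2\delta)(1-\delta)\theta\ge\theta/2.
$$
Thus $\langle Af,\one_Pg\rangle\to\lambda\langle Af,g\rangle$.

Now split $f$ according to the sets $\T\setminus P(q,2\theta)$, $P(q,2\theta)\setminus P'$, and $P'$. Because $P\subseteq P(q,\theta)$, Lemma~\ref{GAP} shows that the first part contributes $o(1)$ to $\langle Af,\one_Pg\rangle$. The second set has measure at most $(2\delta q+1)2\theta/q+\delta\theta$, which is at most $6\delta\theta$ for large $q$. Since $|P|\le\theta$, the second part contributes at most $(6\delta)^{1/p}\theta$. Therefore
\begin{equation}\label{SPLIT}
\Big|\langle Af,g\rangle-\sum_rD_r(f,g)\Big|\le2(6\delta)^{1/p}+o(1),
\end{equation}
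where
$$
D_r(f,g)=\frac1\lambda\sum_{\substack{j,j'\in\J\\ j-j'=r}}\left\langle A(\one_{B-j'\alpha}f),\ \one_{B_0-j\alpha}\,g\right\rangle.
$$
This sum has at most $q$ terms. A term vanishes unless both arcs meet $K_c$, and each term is at most $2\theta/q$ times $\|\one_{B-j\alpha}A\one_{B-j'\alpha}\|$ in modulus. Hence $|D_r(f,g)|\le b_r$, by Lemma~\ref{BLOCK}.

The inequality (\ref{SPLIT}) also holds for the pair $(e_mf,e_{-m}g)$. On $B-j'\alpha$ the function $e_m$ equals $e(-mj'\alpha)+O(|m|/q)$, and on $B_0-j\alpha$ the function $e_{-m}$ equals $e(mj\alpha)+O(|m|/q)$. The estimate just made therefore gives
$$
|D_r(e_mf,e_{-m}g)-e(rm\alpha)D_r(f,g)|\le b_r\,O(|m|/q),
$$
uniformly in $r$. Subtracting the two instances of (\ref{SPLIT}) and letting $q\to\infty$, we obtain
$$
|\langle e_{-m}Ae_mf,g\rangle-\langle Af,g\rangle|\le4(6\delta)^{1/p}+\sum_rb_r|e(rm\alpha)-1|.
$$
The numbers $b_r$ do not depend on $\delta$, so we may let $\delta\to0$.
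\end{proof}

We can now answer Q2.

\begin{theorem}\label{COMM}
Suppose that $w$ is steep, $\alpha$ is irrational, and $1<p<\infty$. Let $T=T_{w,\alpha}$. For each $A\in\{T\}'$ there are scalars $a_0,a_1,\dots$ such that $|a_n|\,\|T^n\|\le\|A\|$ and
$$
A=\lim_{N\to\infty}\sum_{n=0}^N\left(1-\frac n{N+1}\right)a_nT^n
$$
in the weak operator topology. Consequently, $\{T\}'$ is the weakly closed algebra generated by $T$ and the identity, and every closed invariant subspace of $T$ is hyperinvariant.
\end{theorem}
\begin{proof}
Because $e_{-m}Te_m=e(m\alpha)T$, the operator $A(m\alpha):=e_{-m}Ae_m$ commutes with $T$ and has the same norm as $A$. Apply Proposition~\ref{CONT} to each of these operators. We see that $t\mapsto\langle A(t)f,g\rangle$ is uniformly continuous on the dense subgroup $\Z\alpha$ of $\T$ when $f,g\in\D$. By density, the same is true for all $f\in L^p$ and $g\in L^{p'}$. Since $L^p$ is reflexive, $A(\cdot)$ extends to a weakly continuous function from $\T$ into $\{T\}'$ satisfying
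$$
\|A(t)\|\le\|A\|,\qquad e_{-1}A(t)e_1=A(t+\alpha).
$$

For $n\in\Z$, let $C_n=\int_\T A(t)e(-nt)\,dt$, the integral being taken weakly. Then $C_n\in\{T\}'$, $\|C_n\|\le\|A\|$, and $e_{-1}C_ne_1=e(n\alpha)C_n$. Thus $C_nU^{-n}$ commutes with every $e_m$, and so is multiplication by some $\phi_n\in L^\infty$. The equation $C_nT=TC_n$ reads
$$
\phi_n(x)w(x+n\alpha)=w(x)\phi_n(x+\alpha).
$$
The function $W_n$ satisfies the same equation. Hence $\phi_n/W_n$ is invariant under rotation by $\alpha$, and it is therefore a constant $a_n$. If $n<0$, then $W_n$ is essentially unbounded, which forces $a_n=0$. If $n\ge0$, then $C_n=a_nT^n$. Fej\'er's theorem, applied at $t=0$ to the continuous functions $\langle A(t)f,g\rangle$, now gives the stated formula.

The last assertion holds because closed subspaces are weakly closed.
\end{proof}

For example, the commutant of the operator with weight $\exp(-x^{-a})$ is commutative for every $a>0$. This includes the values $0<a<1$, for which the logarithm of the weight is integrable.

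\section{Hyperinvariant Subspaces}\label{HIS}

Theorem~\ref{COMM} reduces Q1 to a question about the powers of $T$. For $f\in L^p$, $g\in L^{p'}$, and $n\ge0$, write
$$
[f,g]_n=\frac{\langle T^nf,g\rangle}{\|T^n\|}.
$$
Let $\Lambda$ be the set of triples of integers $(i,j,n)$ with $i,j\ge1$ and $n\ge0$. We show that every summable array on $\Lambda$ arises from such correlations.

\begin{theorem}\label{FACT}
Suppose that $w$ is steep, $\alpha$ is irrational, and $1<p<\infty$. For every $a\in\ell^1(\Lambda)$ there are $f_i\in L^p$ and $g_j\in L^{p'}$ such that $[f_i,g_j]_n=a(i,j,n)$ for all $(i,j,n)\in\Lambda$.
\end{theorem}
\begin{proof}
Call a pair of sequences $(f_i)$, $(g_j)$ in $\D$ {\it admissible} if only finitely many of their terms are nonzero. By Corollary~\ref{SUM}, the error
$$
\rho(i,j,n)=a(i,j,n)-[f_i,g_j]_n
$$
of an admissible pair belongs to $\ell^1(\Lambda)$. We claim that if $\|\rho\|_1<\eta$, then there is an admissible pair $(f_i+f_i')$, $(g_j+g_j')$ whose error has norm less than $\eta/2$, with
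\begin{equation}\label{COST}
\sum_i\|f_i'\|_p^p\le2^p\eta,\qquad\sum_j\|g_j'\|_{p'}^{p'}\le\eta.
\end{equation}
Granting the claim, start from the zero sequences and apply it repeatedly. By (\ref{COST}), the $i$-th and $j$-th terms converge in norm for each $i$ and $j$, and the limits solve the required equations.

To prove the claim, choose a finite set $\Lambda_0\subset\Lambda$ on which $\rho$ does not vanish and off which it has norm less than $\eta/4$. For each $\tau=(i_\tau,j_\tau,n_\tau)\in\Lambda_0$, choose a set $E_\tau$ of positive measure, contained in some $K_c$, on which $|W_{n_\tau}|\ge\|T^{n_\tau}\|/2$. By choosing these sets one at a time, all with the same small measure, we can arrange that the sets $E_\tau$ are pairwise disjoint and that the sets $E_\tau+n_\tau\alpha$ are pairwise disjoint as well.

For a positive integer $k$, let $\xi_k(x)=e(kx^2)$, $0\le x<1$. Define $\phi_\tau$ and $\psi_\tau$ by
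\begin{align*}
\phi_\tau(x+n_\tau\alpha)&=\frac{\rho(\tau)}{|\rho(\tau)|^{1/p'}|E_\tau|^{1/p}}\,\frac{\|T^{n_\tau}\|}{W_{n_\tau}(x)}\,\xi_k(x)\one_{E_\tau}(x),\\
\psi_\tau(x)&=\frac{|\rho(\tau)|^{1/p'}}{|E_\tau|^{1/p'}}\,\overline{\xi_k(x)}\,\one_{E_\tau}(x).
\end{align*}
These functions belong to $\D$, and their moduli do not depend on $k$. We have $\|\phi_\tau\|_p^p\le2^p|\rho(\tau)|$ and $\|\psi_\tau\|_{p'}^{p'}=|\rho(\tau)|$. Put
$$
f_i'=\sum_{\tau:\,i_\tau=i}\phi_\tau,\qquad g_j'=\sum_{\tau:\,j_\tau=j}\psi_\tau.
$$
The disjointness of the supports gives (\ref{COST}).

We now let $k\to\infty$ and examine the new correlations.
\begin{itemize}
\item If $n=n_\tau$, then $[\phi_\tau,\psi_{\tau'}]_n$ equals $\rho(\tau)$ when $\tau'=\tau$ and equals $0$ otherwise.
\item If $n\ne n_\tau$, let $\beta\in(0,1)$ be the fractional part of $(n-n_\tau)\alpha$. Then $[\phi_\tau,\psi_{\tau'}]_n$ is the integral of a fixed $L^1$ function against $\xi_k(x+\beta)\overline{\xi_k(x)}$. The latter function equals $e(k(2\beta x+\beta^2))$ on $[0,1-\beta)$ and $e(k(2(\beta-1)x+(\beta-1)^2))$ on $[1-\beta,1)$. By the Riemann--Lebesgue lemma, the integral tends to $0$.
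\item Since $\xi_k\to0$ weak-star in $L^\infty$, both $[f_i,\psi_\tau]_n$ and $[\phi_\tau,g_j]_n$ tend to $0$ for every $n$.
\end{itemize}
Only finitely many pairs of functions are involved. For each pair, Corollary~\ref{SUM} provides a majorant that is summable in $n$ and independent of $k$. By dominated convergence, the error of $(f_i+f_i')$, $(g_j+g_j')$ converges in $\ell^1(\Lambda)$ to $\rho\one_{\Lambda\setminus\Lambda_0}$. Any sufficiently large $k$ therefore establishes the claim.
\end{proof}

Our final result answers Q1.

\begin{theorem}\label{MAIN}
Suppose that $w$ is steep, $\alpha$ is irrational, and $1<p<\infty$. Then $T=T_{w,\alpha}$ has a nontrivial hyperinvariant subspace. In fact, there are closed subspaces $\mathcal N\subset\mathcal M$ of $L^p$, with $\mathcal N\ne\{0\}$ and $\mathcal M/\mathcal N$ infinite dimensional, such that every closed subspace between $\mathcal N$ and $\mathcal M$ is hyperinvariant for $T$.
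\end{theorem}
\begin{proof}
Apply Theorem~\ref{FACT} with $a(i,i,0)=2^{-i}$ and all other entries of $a$ equal to $0$. Let $\mathcal M$ be the closed span of $\{T^nf_i:i\ge1,\ n\ge0\}$, and let $\mathcal N$ be the closed span of $\{T^nf_i:i\ge1,\ n\ge1\}$. Every $g_j$ annihilates $\mathcal N$, while $\langle f_i,g_j\rangle=2^{-i}\delta_{ij}$. Hence the $f_i$ are linearly independent modulo $\mathcal N$; in particular, $\mathcal N\ne L^p$. Because $T$ is injective, $\mathcal N\ne\{0\}$.

Since $T\mathcal M\subseteq\mathcal N$, every closed subspace between $\mathcal N$ and $\mathcal M$ is invariant under $T$. By Theorem~\ref{COMM}, each is hyperinvariant.
\end{proof}

For a concrete illustration, take $w(x)=e^{-1/x}$ and $p=2$. For every irrational $\alpha$, the operator $T$ is quasinilpotent and injective, with dense range. By Theorem~\ref{MAIN}, its lattice of hyperinvariant subspaces has an interval isomorphic to the lattice of all closed subspaces of $\ell^2$. By Example~\ref{EX}, the same holds for $\exp(-e^{1/x})$, for $\exp\left(-1/(x\log(2/x))\right)$, and for the product of any of these weights with a measurable function of modulus one.

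\section{Open Questions}\label{OQ}

Our methods do not decide the following questions.
\begin{enumerate}
\item Does the weight $\exp(-1/\sin^2\pi x)$ yield an operator with a nontrivial invariant subspace for every irrational $\alpha$? Its zero is two-sided, so the monotonicity in (S1) is lost.
\item Do Theorems~\ref{COMM} and \ref{MAIN} hold when $p=1$?
\item Does the conclusion of Theorem~\ref{COMM} hold for Bishop's weight $w(x)=x$? Both Lemma~\ref{GAP} and Proposition~\ref{GAIN} need $h$ to grow at least like a power of $1/x$.
\item For $w(x)=e^{-1/x}$, does the associated element of the hyperfinite II$_1$ factor have a nontrivial invariant projection in the factor? Theorem~\ref{MAIN} concerns the action on $L^p[0,1)$ and does not provide one.
\end{enumerate}

\end{document}
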